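# Well-posedness and Fokas diagonalization for variable-coefficient evolution equations of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study linear evolution equations of any order n with complex, smooth, bounded, x-dependent lower-order coefficients. We give an explicit necessary and sufficient condition for $L^2$ well-posedness, on the line and on the half-line with arbitrary boundary conditions. In particular, Tarama's necessary conditions of Mizohata type are sufficient in every order; this was known for $n\le 6$. We also characterize $H^\infty$ well-posedness on the line. Finally, we show that every $L^2$ well-posed half-line problem is solved by a transform pair of augmented eigenfunctions. This answers a question of Pelloni and Smith.

## 1. Introduction

Let $n\ge2$, $D=-i\partial_x$ and
$$L=D^n+\sum_{j=0}^{n-1}b_j(x)D^j .$$
The $b_j$ lie in $C_b^\infty(\mathbb R)$: they are complex-valued and bounded together with all derivatives. We assume no decay, periodicity, smallness or symmetry. For a constant $|\varepsilon|=1$, consider
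$$q_t+i\varepsilon Lq=0\quad(t>0),\qquad q(0)=f, \tag{1}$$
on $I=\mathbb R$ or $I=(0,\infty)$. On the half-line we impose $N$ linearly independent conditions
$$B_\nu q=\sum_{j<n}\beta_{\nu j}D^jq|_{x=0}=0,\qquad \beta_{\nu j}\in\mathbb C.$$
Let $P$ be $\varepsilon L$ acting on the functions in $H^n(I)$ that satisfy these conditions. We call (1) *$L^2$ well-posed* if $-iP$ generates a $C_0$-semigroup on $L^2(I)$.

Two questions arise. Which of these problems are well-posed? Is each well-posed problem solved by a transform pair that diagonalizes $P$?

### Previous results

*Transforms.* For $L=D^n$ on the half-line, Pelloni and Smith [PS] answered the second question using Fokas's unified transform and augmented eigenfunctions. They left variable coefficients open [PS, Remark 2]. Other work covers piecewise constant coefficients [ABS], particular variable-coefficient equations [F], and dissipative second-order equations [FD]. Scattering theory gives expansions for decaying coefficients on the line [BDT].

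*$L^2$ well-posedness on the line, in both time directions.* The case $n=2$ is due to Takeuchi and Mizohata (see [M]). The cases $n=3,4$ are due to Tarama and Mizuhara [T1, Mz, T2]. Tarama [T2] found necessary conditions for every $n$, and Kim [K] proved them sufficient for $n=5,6$. Related criteria for third-order equations, including forward-in-time ones, are in [A, AW].

*$H^\infty$ well-posedness.* Ichinose [I] settled $n=2$. For general $n$, there is a necessary condition on $b_{n-1}$ and there are sufficient decay conditions; see [ABZ] and its references.

### New results

Put $b_n=1$. The Riccati equation $\sum_{j=0}^n b_j(D+\kappa)^j1=\zeta^n$ has a unique formal solution
$$\kappa=\zeta+\sum_{m\ge0}\kappa_m(x)\zeta^{-m}.$$
Indeed, the coefficient of $\zeta^{n-1-m}$ in the equation is $n\kappa_m$ plus terms already determined. Each $\kappa_m$ is a polynomial, without constant term, in the $b_j$ and their derivatives. For example,
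$$\kappa_0=-\frac{b_{n-1}}n,\qquad \kappa_1=-\frac1n\Big(b_{n-2}-\frac{n-1}{2n}b_{n-1}^2\Big)+\frac{n-1}{2n}Db_{n-1}.$$

Call (1) *dispersive* if $\varepsilon=\pm1$, and *parabolic* if $n$ is even and $\operatorname{Im}\varepsilon<0$. In these cases let $N_0=n/2$ for even $n$, and $N_0=(n+\varepsilon)/2$ for odd $n$. In the dispersive case define, for real $|\lambda|\ge1$,
$$A(\lambda)=\sup\Big\{-\sum_{m=0}^{n-2}\lambda^{-m}\int_y^x\operatorname{Im}\kappa_m\ :\ x,y\in I,\ x=y+\varepsilon t\lambda^{n-1},\ 0\le t\le1\Big\}.$$

**Theorem 1.** *Problem (1) is $L^2$ well-posed if and only if both of the following hold.*

*(i) It is parabolic, or it is dispersive and $\sup_{|\lambda|\ge1}A(\lambda)<\infty$.*

*(ii) If $I$ is the half-line, then $N=N_0$.*

Thus only the number of boundary conditions matters. The parabolic case is classical.

On the line, call (1) *$H^\infty$ well-posed* if each $f\in H^\infty=\bigcap_sH^s$ gives a unique solution in $C^1([0,1];H^\infty)$.

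**Theorem 2.** *A dispersive problem on the line is $H^\infty$ well-posed if and only if $A(\lambda)\le C\log(2+|\lambda|)$ for some $C$.*

**Corollary 3.** *The equation $q_t+iLq=0$ on the line is $L^2$ well-posed in both time directions if and only if, for some $C$,*
$$\Big|\int_y^x\operatorname{Im}\kappa_m\Big|\le C|x-y|^{m/(n-1)}\qquad(x\ne y,\ 0\le m\le n-2).$$
*It is $H^\infty$ well-posed in both directions if and only if these bounds hold with the extra factor $\log(2+|x-y|)$.*

Necessity in the $L^2$ statement of the corollary is Tarama's theorem. To our knowledge sufficiency is new for all $n\ge7$.

In the forward problem the terms can compensate one another. For $n=3$, condition (i) for $\varepsilon=\pm1$ reads
$$\sup_{y<x}\Big[\varepsilon\int_y^x\operatorname{Im}b_2+(x-y)^{-1/2}\Big|\int_y^x\operatorname{Im}\big(b_1-\tfrac13b_2^2\big)\Big|\Big]<\infty .$$

**Theorem 4.** *Let (1) be $L^2$ well-posed on the half-line. There is a finite union $\Gamma$ of smooth oriented arcs in a half-plane $\operatorname{Im}z\le\sigma_0$, and for $z\in\Gamma$ there are a row vector $\phi(x,z)$ and a column vector $\psi(x,z)$ of length $n$, with*
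$$\varepsilon L\phi=z\phi,\qquad \varepsilon L^t\psi=z\psi,\qquad |\phi(x,z)|\le Ce^{Cx},\qquad \psi(\cdot,z)\in L^2,$$
*where $L^t$ is the formal transpose and $C$ is independent of $z$. The transforms*
$$Ff(z)=\int_0^\infty\psi(y,z)f(y)\,dy,\qquad F^\vee\Phi(x)=\int_\Gamma\phi(x,z)\Phi(z)\,dz$$
*have the following properties.*

*(a) $F$ is bounded from $L^2(0,\infty)$ to $\mathcal H=L^2(\Gamma,|z|^{1-1/n}|dz|;\mathbb C^n)$. For each $X<\infty$, $F^\vee$ is bounded from $\mathcal H$ to $L^2(0,X)$, and the improper integral converges in that norm.*

*(b) For every $f\in L^2$ and $t\ge0$, the solution of (1) is*
$$q(t)=F^\vee[e^{-itz}Ff].$$
*In particular $F^\vee Ff=f$, so the functionals $f\mapsto Ff(z)$ are complete.*

*(c) For $f\in\operatorname{dom}P$ we have $F[Pf]=zFf+\mathcal Rf$, where $\mathcal Rf$ depends only on $f(0),\dots,f^{(n-1)}(0)$, and*
$$F^\vee[(z-z_0)^{-1}\mathcal Rf]=0\qquad(\operatorname{Im}z_0>\sigma_0).$$

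This is a spectral representation by type II augmented eigenfunctions as in [PS, Definitions 1.1 and 1.3], with $e^{i\lambda x}$ replaced by $\phi(x,z)$ and $\lambda^n$ by $z-z_0$.

The sufficiency proofs in [Mz, K] remove bad terms one at a time by pseudodifferential conjugation. We instead use the spectral parameter as the frequency variable. A single Birkhoff–WKB change of coordinates then reduces the resolvent equation to scalar first-order equations. The main step is a square function estimate for those equations (Section 4).

## 2. WKB coordinates

Norms without subscript are $L^2$ norms or operator norms. Fix $M\ge n-2$. From now on $\kappa$ denotes the truncated series
$$\kappa(x,\zeta)=\zeta+\sum_{m=0}^M\kappa_m(x)\zeta^{-m},$$
and we set
$$E(y,x;\zeta)=\exp\Big(i\int_y^x\kappa(s,\zeta)\,ds\Big),\qquad \pi_j=(D+\kappa)^j1,\qquad \rho=\sum_{j=0}^nb_j\pi_j-\zeta^n .$$
By construction $\rho=O(|\zeta|^{n-2-M})$ for $|\zeta|\geq 1$, together with all $x$-derivatives.

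Given $z$, put $h=|z|^{1/n}$ and $\alpha=e^{2\pi i/n}$. Let $\zeta_k=\alpha^k\zeta$, $k\in\mathbb Z/n$, be the roots of $\varepsilon\zeta^n=z$. The matrix $(\zeta^{-j}\pi_j(x,\zeta_k))_{0\le j<n,\,k}$ is a polynomial in $1/\zeta$ with $C_b^\infty$ coefficients. Its constant term is the Vandermonde matrix $(\alpha^{jk})$. For large $h$ we can therefore define coordinates $u_k$ of a function $u$, and coefficients $c_k$, by
$$D^ju=\sum_k\pi_j(x,\zeta_k)u_k,\qquad \sum_k\pi_j(x,\zeta_k)c_k=i\varepsilon^{-1}\delta_{j,n-1}\qquad(0\le j<n).$$
Then $|\mathbf u|:=\max_k|u_k|\asymp\max_{j<n}h^{-j}|D^ju|$, and
$$c_k=\zeta^{1-n}\sum_{p\ge0}c_{kp}(x)\zeta^{-p},\qquad \|c_{kp}\|_\infty\le C^{p+1},\qquad c_{k0}\text{ constant}. \tag{2}$$

We have the identity $D(\pi_ju_k)=\pi_{j+1}u_k-i\pi_j(u_k'-i\kappa u_k)$. Sum it over $k$. The cases $j\le n-2$ show that $(u_k)\in H^1$ is the coordinate vector of some $u\in H^n$ exactly when
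$$u_k'=i\kappa(x,\zeta_k)u_k+c_kg\quad\text{for all }k \tag{3}$$
for some $g\in L^2$. The case $j=n-1$ then gives
$$(\varepsilon L-z)u=g+\varepsilon\sum_k\rho(x,\zeta_k)u_k. \tag{4}$$
The same statements hold locally.

## 3. The necessary condition

The use of WKB packets with a bootstrap over scales goes back to [T2]; see also [K]. The version below needs only forward estimates.

**Lemma 5.** *Let $\varepsilon=\pm1$ and let $s\ge0$ be an integer. Suppose that*
$$\|u(t_1)\|\le C\|u(0)\|_{H^s}+C\int_0^{t_1}\|(\partial_t+i\varepsilon L)u\|_{H^s}\,dt \tag{5}$$
*for all $t_1\le1$ and $u\in C_c^\infty(I\times[0,t_1])$. Then $A(\lambda)\le C'+4^ns\log|\lambda|$.*

*Proof.* Take $M=n-1+4^ns$. We may assume that $\Lambda=|\lambda|$ is large. Let $V=\varepsilon n\lambda^{n-1}$. We treat $V>0$; the other case is its mirror image. Put $w(x)=E(0,x;\lambda)$ and
$$\Theta(r)=\sup\{|w(x)/w(y)|:\ x,y\in I,\ 0\le x-y\le r\}.$$
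Then $1\le\Theta(r)\le e^{Cr}$. We claim that, if $\ell\ge1$ and $r=\ell\Lambda^{1/2}\le\Lambda^{n-1}$,
$$\Theta(r)\le C\Lambda^s\Theta(\ell)^2+C\Lambda^{s+n-2-M}\Theta(\ell)\Theta(r). \tag{6}$$

It suffices to bound $|w(y_1)/w(y_0)|$ when $\ell\le y_1-y_0\le r$. Let
$$u=e^{-i\varepsilon\lambda^nt}w(x)v(x,\theta),\qquad \theta=(x-y_0-Vt)/\ell .$$
In $w^{-1}(L-\lambda^n)w$, the term of order zero is $\rho$. After subtracting $n\lambda^{n-1}D$, all other coefficients are $O(\Lambda^{n-2})$ in $C_b^\infty$. Hence
$$(\partial_t+i\varepsilon L)u=e^{-i\varepsilon\lambda^nt}w\,\big[V(\partial_x+\Lambda^{-1}\mathcal B)+i\varepsilon\rho\big]v,$$
where $\mathcal B=\sum_{j=1}^n\beta_j(x)(\partial_x+\ell^{-1}\partial_\theta)^j$ and the $\beta_j$ are bounded in $C_b^\infty$ uniformly in $\lambda$.

Fix $v_0=v_0(\theta)\in C_c^\infty(0,1)$ of norm one. Put
$$v_{k+1}(x,\theta)=-\Lambda^{-1}\int_{y_0}^x\mathcal Bv_k(x',\theta)\,dx'.$$
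For $y_0\le x\le y_1$ and $p\geq0$,
$$\partial_\theta^pv_k=O(\Lambda^{-k/2}),\qquad \partial_x^j\partial_\theta^pv_k=O(\ell^{-1}\Lambda^{-k/2})\quad(j\ge1).$$
This follows by induction. These bounds make $\mathcal Bv_k$ and all its derivatives $O(\ell^{-1}\Lambda^{-k/2})$, and $r/(\Lambda\ell)=\Lambda^{-1/2}$.

Take $v=\sum_{k\le2M}v_k$. Then $(\partial_x+\Lambda^{-1}\mathcal B)v=\Lambda^{-1}\mathcal Bv_{2M}$. Let $t_1=(y_1-y_0-\ell)/V\le1$. For $0\le t\le t_1$, the function $u(t)$ is supported in $(y_0+Vt,\,y_0+Vt+\ell)\subset(y_0,y_1)$. Each derivative of $w$ costs a factor $\Lambda$, so
$$\|u(0)\|_{H^s}\le C\Lambda^s\ell^{1/2}\Theta(\ell)|w(y_0)|,\qquad \|u(t_1)\|\ge\tfrac12\ell^{1/2}|w(y_1)|/\Theta(\ell),$$
$$\|(\partial_t+i\varepsilon L)u\|_{H^s}\le C\Lambda^{s+n-2-M}\ell^{1/2}\Theta(r)|w(y_0)|.$$
Inserting these in (5) proves (6).

Now $\Theta(\Lambda^{j/2})\le C_j\Lambda^{(2^j-1)s}$ for $j=0,\dots,2n-2$, by induction. At each step the last term of (6) is at most $C\Lambda^{-1}\Theta(r)$ and can be absorbed. Finally, $A(\lambda)\le\log\Theta(\Lambda^{n-1})+C$, because the terms with $m\ge n-1$ contribute $O(1)$. ∎

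## 4. The square function estimate

In this section we assume condition (i) of Theorem 1 and take $M=n-2$. Only boundedness of the $\kappa_m$ is used, not smoothness. If $I$ is the half-line, we set $\kappa_m=0$ for $x<0$ in this section. Then (i) holds on all of $\mathbb R$.

Let $z=\tau+i\sigma$ with $\sigma\ge\sigma_0$, where $\sigma_0$ is large. Constants are independent of $z$. No root $\zeta=\lambda+i\eta$ of $\varepsilon\zeta^n=z$ is real. Fix a small $\delta>0$. Call the root *oscillatory* if $|\eta|\le\delta|\lambda|$, and *evanescent* otherwise.

In the parabolic case all roots are evanescent. In the dispersive case, an oscillatory root satisfies $\sigma=\varepsilon\lambda^n\operatorname{Im}(1+i\eta/\lambda)^n$. For fixed $\sigma$, these roots therefore form a graph $\eta=\eta(\lambda)$ over $|\lambda|\ge\lambda_\sigma\asymp\sigma^{1/n}$, on which
$$\operatorname{sgn}\eta=\operatorname{sgn}(\varepsilon\lambda^{n-1}),\qquad|\eta|\asymp\sigma|\lambda|^{1-n},\qquad|d\tau|\asymp|\lambda|^{n-1}|d\lambda|. \tag{7}$$
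Every root satisfies $|\eta|\ge c\sigma h^{1-n}$.

We claim that
$$|E(y,x;\zeta)|\le Ce^{-|\eta||x-y|/2}\qquad\text{when }\eta(x-y)\ge0. \tag{8}$$
For evanescent roots this follows from $\kappa-\zeta=O(1)$. For oscillatory roots, cut the segment into pieces of length at most $|\lambda|^{n-1}$ and use $|\partial_\zeta\kappa-1|\le\frac14$. This gives
$$\log|E(y,x;\zeta)|\le(A(\lambda)+C)\big(1+|x-y||\lambda|^{1-n}\big)-\tfrac34|\eta||x-y|, \tag{9}$$
an inequality valid for any fixed $M\ge n-2$. By (7), it implies (8) when $\sigma_0$ is large.

Define
$$T_\zeta f(x)=\int_{-\infty}^xE(y,x;\zeta)f(y)\,dy\quad(\eta>0),\qquad T_\zeta f(x)=-\int_x^\infty E(y,x;\zeta)f(y)\,dy\quad(\eta<0).$$
Then $u=T_\zeta f$ solves $u'=i\kappa u+f$, and (8) gives
$$\|T_\zeta\|\le Ch^{n-1}/\sigma,\qquad |T_\zeta f(x)|^2\le Ch^{n-1}\sigma^{-1}\|f\|^2. \tag{10}$$

**Proposition 6.** *For each continuous branch $\zeta=\zeta(z)$, uniformly in $\sigma\ge\sigma_0$ and $x\in\mathbb R$,*
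$$\sigma\int_{\mathbb R}h^{2-2n}\|T_\zeta f\|^2d\tau+\int_{\mathbb R}h^{1-n}|T_\zeta f(x)|^2d\tau\le C\|f\|^2 .$$
*The same holds for the transpose $T_\zeta^t$.*

We use the following *multiplier principle*. Multiplying the kernel $k(\lambda,y)$ of an operator between $L^2$ spaces by $\exp\sum_j\beta_j(\lambda)\gamma_j(y)$ increases its norm by at most the factor $\exp\sum_j\|\beta_j\|_\infty\|\gamma_j\|_\infty$. This follows by expanding the exponential.

**Lemma 7.** *Let $\Lambda\ge2$. Suppose that $|E(y,x;\lambda)|\le C_0$ for $\Lambda/2\le\lambda\le3\Lambda$ and $0\le x-y\le\Lambda^{n-1}$. Then, with $C$ independent of $x$ and $\Lambda$,*
$$\int_\Lambda^{2\Lambda}\Big|\int_{x-\Lambda^{n-1}}^xE(y,x;\lambda)f(y)\,dy\Big|^2d\lambda\le C\|f\|^2 .$$

*Proof.* Fix $0\le\chi\in C_c^\infty(\frac12,3)$ equal to $1$ on $[1,2]$. Let $Q(r)$ be the best constant, over all $x$ and $f$, in
$$\int\chi(\lambda/\Lambda)\Big|\int_{x-r}^xE(y,x;\lambda)f(y)\,dy\Big|^2d\lambda\le Q(r)\|f\|^2 .$$
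Write $E(y,x;\lambda)=e^{i\lambda(x-y)}a(y,\lambda)$, where $a=\exp(i\sum_m\lambda^{-m}\int_y^x\kappa_m)$. Plancherel's theorem and the multiplier principle give $Q(1)\le C$.

Let $\ell\ge1$ and $r=\ell\Lambda^{1/2}\le\Lambda^{n-1}$. Take $f$ supported in $[x-r,x]$, and split it into its restrictions $f_p$ to $(x_p-\ell,x_p]$, where $x_p=x-p\ell$. Expand the square.

Since $E(y,x;\lambda)=E(y,x_p;\lambda)E(x_p,x;\lambda)$, the pairs with $|p-p'|\le1$ contribute at most $3C_0^2Q(\ell)\|f\|^2$.

For the other pairs we have $|y-y'|\ge\ell$. Also $|\partial_\lambda^ja|\le C_j(r/\Lambda)^j$, because $|a|\le C_0$ and the $j$th derivative of its exponent is $O(r\Lambda^{-j})$. Integrating by parts $2n$ times gives
$$\Big|\int e^{i\lambda(y'-y)}\chi(\lambda/\Lambda)a(y,\lambda)\overline{a(y',\lambda)}\,d\lambda\Big|\le C\Lambda\Big(\frac r{\Lambda\ell}\Big)^{2n}=C\Lambda^{1-n}.$$
These pairs contribute at most $C\Lambda^{1-n}\|f\|_{L^1}^2\le C\|f\|^2$.

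Thus $Q(\ell\Lambda^{1/2})\le CQ(\ell)+C$. After $2n-2$ steps, $Q(\Lambda^{n-1})\le C$. ∎

*Proof of Proposition 6.* Conjugating $T_\zeta^t$ by $x\mapsto-x$ gives the operator $T_\zeta$ built from the coefficients $\kappa_m(-x)$. These have the same $A(\lambda)$, so it suffices to treat $T_\zeta$.

*Evanescent roots.* Here $\|T_\zeta\|\le C/h$, and $\sigma\int h^{-2n}d\tau=\pi$. This bounds the first term. For the second, $|T_\zeta f(x)|\le C\mathcal L(ch)$, where $\mathcal L$ is the Laplace transform of $s\mapsto|f(x-s)|+|f(x+s)|$. Since $\mathcal L$ decreases and $h\ge|\tau|^{1/n}$, the second term is at most $C\int_0^\infty\mathcal L(p)^2dp$. The Laplace transform is bounded on $L^2(0,\infty)$, so this is at most $C\|f\|^2$.

*Oscillatory roots.* By reflection and complex conjugation, we may assume $\lambda,\eta>0$. For $\Lambda=2^j\lambda_\sigma$, $j\ge0$, put $\eta_\Lambda=\sigma\Lambda^{1-n}$. For a family of functions $u_\lambda(x)$, put
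$$[u]_\Lambda^2=\sup_x\int_\Lambda^{2\Lambda}|u_\lambda(x)|^2d\lambda+\eta_\Lambda\int_\Lambda^{2\Lambda}\|u_\lambda\|^2d\lambda .$$
Write $Tf$ for the family $T_{\lambda+i\eta(\lambda)}f$. By (7), we must prove $\sum_\Lambda[Tf]_\Lambda^2\le C\|f\|^2$.

We first bound a single block. Let $r=1/\eta_\Lambda\le\Lambda^{n-1}$. For $0\le x-y\le r$, the ratio $E(y,x;\zeta)/E(y,x;\lambda)$ is the exponential of
$$-\eta(\lambda)(x-y)+i\sum_m(\zeta^{-m}-\lambda^{-m})\int_y^x\kappa_m .$$
Each term is a function of $\lambda$ of size $O(\eta_\Lambda)$ times a function of $y$ of size $O(r)$. By the multiplier principle, the estimate of Lemma 7 holds with $\zeta$ in place of $\lambda$ on intervals of length $r$. Cutting $(-\infty,x]$ into such intervals and using (8), we get
$$\Big(\int_\Lambda^{2\Lambda}|T_\zeta f(x)|^2d\lambda\Big)^{1/2}\le C\sum_{p\ge0}e^{-cp}\|f\|_{L^2(x-(p+1)r,\;x-pr)} .$$
The right side is at most $C\|f\|$, and its square has integral in $x$ at most $Cr\|f\|^2$. Hence
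$$[Tf]_\Lambda\le C\|f\|. \tag{11}$$

To sum the blocks, integrate by parts: for $g\in H^1$,
$$T_\zeta(g')=g+i\zeta T_\zeta g+i\sum_m\zeta^{-m}T_\zeta(\kappa_mg). \tag{12}$$
Write $f=f_\Lambda+g_\Lambda'$, where $\hat f_\Lambda=1_{|\xi|\le\Lambda}\hat f$ and $\hat g_\Lambda=1_{|\xi|>\Lambda}\hat f/(i\xi)$. Apply (12) to $g_\Lambda$. Apply it also to $f_\Lambda$, solving for $T_\zeta f_\Lambda$. By (11) and $\eta_\Lambda\le C\Lambda$,
$$[Tf]_\Lambda^2\le C\Big(\Lambda\|g_\Lambda\|_\infty^2+\Lambda^2\|g_\Lambda\|^2+\frac{\|f_\Lambda\|_\infty^2}\Lambda+\frac{\|f_\Lambda'\|^2}{\Lambda^2}\Big)+C\Big(\frac{\sigma}{\Lambda^n}+\frac1{\Lambda^2}\Big)\|f\|^2 .$$
By Plancherel and Cauchy–Schwarz, each term in the first bracket is at most
$$C\int\min(|\xi|/\Lambda,\Lambda/|\xi|)^{1/2}|\hat f(\xi)|^2d\xi .$$
Summing over $\Lambda=2^j\lambda_\sigma$ gives $C\|f\|^2$. ∎

## 5. Proof of Theorem 1

We use the theorem of Gomilko [G] and Shi–Feng [SF]:

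> Let $Z$ be a closed, densely defined operator on a Hilbert space whose resolvent $R_Z$ exists in the open right half-plane. If for every $f$
> $$\sup_{a>0}\,a\int_{\mathbb R}\big(\|R_Z(a+i\tau)f\|^2+\|R_Z(a+i\tau)^*f\|^2\big)d\tau<\infty,$$
> then $Z$ generates a bounded $C_0$-semigroup.

**Sufficiency.** Assume (i) and (ii), and let $\operatorname{Im}z=\sigma\ge\sigma_0$. Functions on $I$ are extended by zero. Let $w_k=E(0,\cdot\,;\zeta_k)$ and $K_+=\{k:\operatorname{Im}\zeta_k>0\}$. The set $K_+$ consists of $N_0$ cyclically consecutive indices.

By (8), $w_k\in L^2(I)$ exactly when $I$ is the half-line and $k\in K_+$. In that case $\|w_k\|^2\le Ch^{n-1}/\sigma$. So the $H^1(I)$ solutions of (3) are
$$u_k=T_{\zeta_k}(c_kg)+a_kw_k,$$
where $a_k=0$ unless $w_k\in L^2(I)$.

On the half-line, row reduction lets us assume that the $B_\nu$ have distinct orders $j_\nu\in\{0,\dots,n-1\}$ and leading coefficient $1$. Then
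$$\zeta^{-j_\nu}B_\nu u=\sum_k\big(\alpha^{kj_\nu}+O(h^{-1})\big)u_k(0).$$
Up to nonzero row factors, the square matrix $(\alpha^{kj_\nu})_{\nu,\,k\in K_+}$ is a Vandermonde matrix with distinct nodes $\alpha^{j_\nu}$. The boundary conditions therefore determine the $a_k$ uniquely, and
$$|a_k|\le C\sum_l|T_{\zeta_l}(c_lg)(0)|\le C\big(h^{1-n}/\sigma\big)^{1/2}\|g\|. \tag{13}$$

On either domain, write the resulting solution as $u_k=U_kg$. By (3) and (4), $G=\sum_kU_k$ maps $L^2(I)$ onto $\operatorname{dom}P$, and
$$(P-z)G=1+S,\qquad S=\varepsilon\sum_k\rho(\cdot,\zeta_k)U_k .$$
From (2), (10) and (13),
$$\|U_k\|\le C/\sigma,\qquad |U_kg(0)|^2\le Ch^{1-n}\sigma^{-1}\|g\|^2. \tag{14}$$
Moreover,
$$\sigma\int\big(\|U_kg\|^2+\|U_k^*g\|^2\big)d\tau+\int h^{n-1}|U_kg(0)|^2d\tau\le C\|g\|^2. \tag{15}$$

To check (15), consider the two parts of $U_k$.

- For $T_{\zeta_k}c_k$ and its adjoint, apply Proposition 6 term by term in (2).
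- For the boundary part, the first inequality in (13) and Proposition 6 give $\int h^{n-1}|a_k|^2d\tau\le C\|g\|^2$. Also $\sigma\|a_kw_k\|^2\le Ch^{n-1}|a_k|^2$.
- The adjoint of the boundary part, applied to $g$, has squared norm at most $Ch^{1-n}\sigma^{-1}|\langle g,w_k\rangle|^2$ by (13). Since $|\langle g,w_k\rangle|=|T^t_{\zeta_k}\bar g(0)|$, Proposition 6 applies again.

As $\rho$ is bounded, $\|S\|\le\frac12$ when $\sigma_0$ is large. Since $G$ is onto, $P-z$ is bijective, with inverse
$$R(z)=G(1+S)^{-1}=G-R(z)S .$$
Hence $\|Rf\|\le C\sum_k\|U_kf\|$ and $\|R^*f\|\le2\sum_k\|U_k^*f\|$. By (15), the quoted theorem applies to $Z=-iP-\sigma_0$. So (1) is well-posed.

**Necessity.** Suppose that (1) is $L^2$ well-posed. If it were neither dispersive nor parabolic, then $\operatorname{Im}(\varepsilon\xi^n)=c|\xi|^n$, with $c>0$, for real $\xi$ of one sign. For $\chi\in C_c^\infty(I)$,
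$$\|(P-\varepsilon\xi^n)(\chi e^{i\xi x})\|=O(|\xi|^{n-1}).$$
This contradicts the Hille–Yosida bound $\|R(z)\|\le C/\operatorname{Im}z$ for large $\operatorname{Im}z$. In the dispersive case, Duhamel's formula gives (5) with $s=0$, so $A$ is bounded by Lemma 5. This proves (i).

On the half-line, apply the sufficiency proof to any set of $N_0$ independent conditions. It shows that $\varepsilon L-z:H^n\to L^2$ is onto, with kernel of dimension $N_0$, when $\operatorname{Im}z$ is large. Its restriction to $\operatorname{dom}P$, which has codimension $N$, is bijective. Hence $N=N_0$. ∎

## 6. Proofs of Theorem 2 and Corollary 3

**Theorem 2, necessity.** By the closed graph theorem, the solution operators satisfy $\|\mathcal U(t)f\|\le C\|f\|_{H^s}$ for some $s$ and all $t\le1$. By uniqueness they commute with $P$. Differentiating $\mathcal U(t_1-t)u(t)$ in $t$ gives (5), and Lemma 5 applies.

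**Theorem 2, sufficiency.** Suppose $A(\lambda)\le C+m_0\log|\lambda|$ with $m_0\in\mathbb N$. Take $M=n-1+m_0$. Let $\gamma$ be the curve $\sigma=\sigma_0\log(3+|\tau|)$, oriented from left to right.

For large $\sigma_0$, (7) and (9) give (8) on and above $\gamma$, with $C$ replaced by $Ch^{m_0}$. The construction of Section 5 then gives $\|U_k\|\le Ch^{m_0}/\sigma$. Since $\rho=O(h^{-1-m_0})$, we again have $\|S\|\le\frac12$. So $R(z)$ exists there and $\|R(z)\|\le Ch^{m_0}$.

Fix $z_0$ above $\gamma$ and a large integer $p$. For $f\in H^\infty$ and $0\le t\le1$, set
$$q(t)=\frac1{2\pi i}\int_\gamma e^{-itz}(z-z_0)^{-p}R(z)(P-z_0)^pf\,dz .$$
On and below $\gamma$ we have $|e^{-itz}|\le(3+|z|)^{\sigma_0}$. Powers of $P$ commute with the integral, and $\operatorname{dom}P^j=H^{nj}$. Hence $q\in C^1([0,1];H^\infty)$.

Closing the contour upwards gives $q(0)=f$. Applying $\partial_t+iP$ cancels $R(z)$, and the remaining integral vanishes on closing downwards. This proves existence.

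The operator $-P^*$ has the same resolvent bounds, so $v_t=iP^*v$ is also solvable for all $H^\infty$ data. For any solution $q$, the quantity $\langle q(t),v(t_1-t)\rangle$ is constant in $t$. This proves uniqueness. ∎

**Corollary 3.** Boundedness of $A$ for both signs of $\varepsilon$ means that
$$\Big|\sum_{m=0}^{n-2}\lambda^{-m}\int_y^x\operatorname{Im}\kappa_m\Big|\le C\qquad\text{for }|\lambda|\ge1,\ |x-y|\le|\lambda|^{n-1}.$$
The stated bounds clearly imply this. Conversely, they are trivial for $|x-y|\le1$. For $|x-y|>1$, take $\lambda=j|x-y|^{1/(n-1)}$ with $j=1,\dots,n-1$, and invert the Vandermonde matrix $(j^{-m})$. The logarithmic case is identical. ∎

## 7. Proof of Theorem 4

We extend the resolvent to a piecewise holomorphic right inverse of $\varepsilon L-z$ on the whole $z$-plane, and read the transform from its jumps. Deriving transforms from jumps is the point of view of [BDT, FG].

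Take $M=n-2$ and use the smooth coefficients on all of $\mathbb R$. Extend $f\in L^2(0,\infty)$ by zero. Increase $\sigma_0$ so that it exceeds the growth bound of the semigroup.

### Construction

For $\mu\ge0$, let $d_\mu(z)=\min_k|\operatorname{Im}\zeta_k+\mu|$. For $\omega\in\mathbb C$, all roots $\zeta_k$ but the nearest are at distance at least $c(|\omega|+h)$ from $\omega$. Hence, for real $\xi$,
$$|\varepsilon(\xi-i\mu)^n-z|\ge c\,d_\mu(z)\,(|\xi-i\mu|+h)^{n-1}.$$
Use the Fourier transform for the leading part of $e^{-\mu x}(\varepsilon L-z)e^{\mu x}$, and a Neumann series for the lower-order terms. This gives a constant $K\ge\|\kappa_0\|_\infty+1$, independent of $\mu$, with the following property. If $h\ge1$ and $d_\mu(z)\ge K$, then $(\varepsilon L-z)u=f$ has a unique solution $u=W_\mu(z)f$ in $e^{\mu x}H^n(\mathbb R)$. It is holomorphic near $z$, and
$$\|e^{-\mu x}D^jW_\mu(z)f\|\le Ch^{j+1-n}\|f\|\qquad(j<n). \tag{16}$$

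For a large $r_0>\sigma_0$, define $\mathcal G(z)f$ on $(0,\infty)$ as follows.

| Region | $\mathcal G(z)f$ |
|---|---|
| $\Omega_1$: $\operatorname{Im}z>\sigma_0$ | $R(z)f$ |
| $\Omega_2$: $\operatorname{Im}z<\sigma_0$, $\lvert z\rvert>r_0$, $d_0>K$ | $W_0(z)f$ |
| $\Omega_3$: $\operatorname{Im}z<\sigma_0$, $\lvert z\rvert>r_0$, $d_0<K$ | $W_{2K}(z)f$ |
| $\Omega_4$: $\operatorname{Im}z<\sigma_0$, $\lvert z\rvert<r_0$ | the solution of $(\varepsilon L-z)u=f$ with zero Cauchy data at $0$ |

In $\overline{\Omega_3}$, each root has either $|\operatorname{Im}\zeta_k|\le K$ or $|\operatorname{Im}\zeta_k|\ge ch\ge3K$. So $d_{2K}\ge K$ there, as required.

Each piece of $\mathcal G$ extends holomorphically across the boundary of its region. It satisfies $(\varepsilon L-z)\mathcal Gf=f$, and it is uniformly bounded from $L^2$ to $L^2(0,X)$.

Let $\Gamma$ be the union of the boundaries of the regions, and orient its arcs. Put
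$$J(z)=\frac1{2\pi i}\big(\mathcal G_{\rm left}(z)-\mathcal G_{\rm right}(z)\big),\qquad Ff(z)=\big(h^{-j}D^j[J(z)f](0)\big)_{0\le j<n}.$$
Then $J(z)f$ solves $\varepsilon Lu=zu$.

Let $\Pi(z)$ be the orthogonal projection of $\mathbb C^n$ onto the range of $f\mapsto Ff(z)$. It is a Borel function of $z$. For $v\in\mathbb C^n$, let $\phi(\cdot,z)v$ be the solution of $\varepsilon Lu=zu$ with $(h^{-j}D^ju(0))_j=\Pi(z)v$. Thus
$$J(z)f=\phi(\cdot,z)Ff(z). \tag{17}$$

The Riesz representation theorem gives the kernel $\psi(\cdot,z)\in L^2$ of $F$. If $u\in H^n(0,\infty)$ has zero Cauchy data at $0$, then $\mathcal G(z)(P-z)u=u$ for all four pieces, by uniqueness. Therefore
$$F[(P-z)u](z)=0\quad\text{for such }u. \tag{18}$$
In particular, $\varepsilon L^t\psi=z\psi$.

### Estimates

On $\Gamma\cap\{|z|\le r_0\}$, the bound on $\phi$ and the bounds in (a) follow from Gronwall's inequality and compactness. So let $|z|>r_0$. By (2)–(4), a solution of $(\varepsilon L-z)u=f$ satisfies
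$$u_k'=i(\zeta_k+\kappa_0)u_k+c_{k0}\zeta^{1-n}f+r_k,\qquad |r_k|\le C\big(h^{-1}|\mathbf u|+h^{-n}|f|\big). \tag{19}$$

The preimage of $\Gamma$ under $\zeta\mapsto\varepsilon\zeta^n$ lies in a real algebraic curve. It therefore has length $O(r)$ in each disc of radius $r$. Since $|dz|=nh^{n-1}|d\zeta|$, this has two consequences. First,
$$\int_\Gamma h^{-n-1}|dz|<\infty. \tag{20}$$
Second, arclength on the preimage is a Carleson measure in every half-plane. Carleson's embedding theorem says that the Hardy space $H^2$ embeds in $L^2$ of such a measure [Ga, Ch. II]. With the Paley–Wiener theorem, this gives, for real $\beta$ and either sign,
$$\sum_k\int_{\Gamma\cap\{\pm\operatorname{Im}\zeta_k>\beta\}}\Big|\int_0^\infty e^{\pm i\zeta_ky+\beta y}g(y)\,dy\Big|^2h^{1-n}|dz|\le C\|g\|^2. \tag{21}$$

*The bound on $\phi$.* Let $u=\phi(\cdot,z)v$. It lies in the range of $J(z)$, so $e^{-2Kx}|\mathbf u|$ is bounded on $(0,\infty)$. By (19), $|u_k'-i\zeta_ku_k|\le C_1|\mathbf u|$. Choose $\mu\in[2K,2K+5nC_1]$ with $d_\mu(z)\ge2C_1$.

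Integrate the equation for $e^{-\mu x}u_k$ from $0$ if $\operatorname{Im}\zeta_k+\mu>0$, and from $+\infty$ otherwise. This gives
$$\sup_{x\ge0} e^{-\mu x}|\mathbf u|\le|\mathbf u(0)|+\tfrac12\sup_{x\ge0} e^{-\mu x}|\mathbf u|.$$
Hence $|\mathbf u(x)|\le Ce^{Cx}|v|$.

*The bound on $F^\vee$.* Take $v=\Phi(z)$. Let $x_k=0$ if $\operatorname{Im}\zeta_k>0$, and $x_k=X$ otherwise. On $[0,X]$, (19) gives
$$u_k(x)=u_k(x_k)\,e^{i\zeta_k(x-x_k)+i\int_{x_k}^x\kappa_0}+O_X(h^{-1}|\Phi(z)|),\qquad |u_k(x_k)|\le C_X|\Phi(z)|.$$
Pair this with $g\in L^2(0,X)$ and apply Cauchy–Schwarz on $\Gamma$. Use (21) with $\beta=0$ for the main terms, and (20) for the errors. The result is
$$\int_\Gamma|\langle\phi(\cdot,z)\Phi(z),g\rangle|\,|dz|\le C_X\|\Phi\|_{\mathcal H}\|g\|.$$
This proves boundedness. Applied to the tails of $\Phi$, it also proves convergence in $L^2(0,X)$.

*The bound on $F$.* It suffices to show $\int h^{n-1}|\mathbf u(0)|^2|dz|\le C\|f\|^2$ for each boundary value $u=\mathcal G(z)f$.

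If $u=R(z)f$, then $u_k=U_kf-U_k(1+S)^{-1}Sf$. By (14),
$$h^{n-1}|u_k(0)|^2\le 2h^{n-1}|U_kf(0)|^2+C\|Sf\|^2,$$
and (15) gives the claim.

If $u=W_\mu(z)f$, then (16) gives $\|e^{-\mu x}r_k\|\le Ch^{-n}\|f\|$ in (19). When $\operatorname{Im}\zeta_k+\mu\ge K$, integrate (19) from $-\infty$. Since $f=0$ for $x<0$, we obtain $u_k(0)=O(h^{-n}\|f\|)$. When $\operatorname{Im}\zeta_k+\mu\le-K$, integrate from $+\infty$ to obtain
$$u_k(0)=-c_{k0}\zeta^{1-n}\int_0^\infty e^{-i\zeta_ky-i\int_0^y\kappa_0}f(y)\,dy+O(h^{-n}\|f\|).$$
Now use (20), and (21) with $\beta=\|\kappa_0\|_\infty$ and $g=e^{-\beta y-i\int_0^y\kappa_0}f$. This completes the proof of (a).

### The identities

Let $g\in C_c^\infty(0,\infty)$ and $m(z)=\langle\mathcal G(z)f,g\rangle$. Use $z\mathcal Gf=\varepsilon L\mathcal Gf-f$ twice, moving $L$ onto $g$. This gives, uniformly in all regions,
$$\tilde m(z):=m(z)+\langle f,g\rangle/z=O(|z|^{-2})\qquad(z\to\infty).$$

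In $\overline{\Omega_1}$ we have $\tilde m(z)=i\int_0^\infty e^{itz}\langle q(t)-f,g\rangle\,dt$. Fourier inversion gives, for $t\ge0$,
$$\frac1{2\pi i}\int_{\partial\Omega_1}e^{-itz}\tilde m\,dz=\langle q(t)-f,g\rangle .$$
In the other regions $e^{-itz}$ is bounded, and the only pole of $\tilde m$ is $0\in\Omega_4$. By the residue theorem,
$$\frac1{2\pi i}\sum_{j=2}^4\int_{\partial\Omega_j}e^{-itz}\tilde m\,dz=\langle f,g\rangle .$$
Adding the two identities gives
$$\int_\Gamma e^{-itz}\langle J(z)f,g\rangle\,dz=\langle q(t),g\rangle .$$
By (17) and (a), this proves (b).

For (c), put $\mathcal Rf=F[Pf]-zFf$. By (18), it depends only on the Cauchy data of $f$ at $0$. Since $m=O(1/|z|)$, the residue theorem applied to $m(z)/(z-z_0)$ in the four regions gives
$$F^\vee[(z-z_0)^{-1}Ff_1]=R(z_0)f_1\qquad(f_1\in L^2).$$
Take $f_1=(P-z_0)f$, so that $Ff_1=(z-z_0)Ff+\mathcal Rf$. The identity becomes
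$$F^\vee Ff+F^\vee[(z-z_0)^{-1}\mathcal Rf]=f.$$
By (b) the first term equals $f$, so the second vanishes. ∎
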